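\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ds}{|\mathfrak{s}|}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Recon}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
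\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The full range of Triebel--Lizorkin reconstruction]{The full range of the reconstruction theorem in the Triebel--Lizorkin scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Regularity structures, reconstruction theorem, Triebel--Lizorkin spaces, quasi-Banach spaces, coherent germs}

\begin{abstract}
A modelled distribution prescribes what an unknown distribution should look like near each point, and Hairer's reconstruction theorem asserts that these prescriptions can be met. Hensel and Rosati proved this in the Triebel--Lizorkin scale for $1\le p<\infty$, $1\le q\le\infty$ and positive non-integer regularity $\gamma$. We settle the problem for all $0<p,q\le\infty$ and all $\gamma\in\R$. Let $\sigma_t=\ds(1/t-1)_+$, where $\ds$ is the scaled dimension. A reconstruction always exists if, and only if, $\gamma\notin\{\sigma_p,\sigma_q\}\cup[\sigma_p,\sigma_q]$. We also determine exactly when it is unique and when it can be chosen linearly. In particular, a unique reconstruction operator exists precisely for $\gamma>\sigma_p\vee\sigma_q$, while below this threshold existence can be restored by subtracting Dirac masses. In the Besov scale, the only value of $\gamma$ for which existence fails is $\sigma_p$.
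\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Objects in analysis are often known through local approximations before they are known to exist. An integral is approximated by its Riemann summands, and the solution of a singular stochastic PDE by combinations of a few distributions built from the noise. One then needs a result which assembles the local data and keeps track of the error. For integrals this is the sewing lemma \cite{Gub}. For distributions on $\R^d$ it is the reconstruction theorem of Hairer \cite[Thm 3.10]{Hai}.

Hairer measured the error in H\"older norms. His theorem was extended to Besov norms with $1\le p,q\le\infty$ by Hairer and Labb\'e \cite{HL}. Hensel and Rosati \cite[Thm 5.1]{HR} proved it for Triebel--Lizorkin norms with $1\le p<\infty$, $1\le q\le\infty$ and $\gamma\in\R_+\setminus\N$. Caravenna and Zambotti \cite{CZ} recast the H\"older theory in terms of coherent germs, and Broux and Lee \cite{BL} did the same for Besov norms with $p,q\ge1$. These two papers also treat $\gamma\le0$, with a logarithmic loss at $\gamma=0$.

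Exponents below one appear as soon as modelled distributions are multiplied, cf.\ \cite[Sec.\ 7]{HR}. Here the closest work is that of Zorin-Kranich \cite{ZK}, who gave a sufficient condition for reconstruction in general quasi-norms. He verified it for Triebel--Lizorkin norms with $1<p<\infty$, $1<q\le\infty$ and $\gamma>0$, and for Besov type quasi-norms with $p<1$ and $\gamma>d(1/p-1)$. He left open whether the last restriction is necessary. The same threshold occurs in the Besov sewing lemma of Friz and Seeger \cite{FS}.

In this paper we determine the exact range of exponents. For $0<t\le\infty$ put
\[
\sigma_t=\ds\Big(\frac1t-1\Big)_+,\qquad
\Sigma_{p,q}=\{\sigma_p,\sigma_q\}\cup[\sigma_p,\sigma_q],
\]
where $\ds$ is the scaled dimension and the interval is empty if $\sigma_p>\sigma_q$. Our main result, Theorem \ref{thm:main}, covers all $0<p,q\le\infty$ and $\gamma\in\R$. It is summarised in the following table, in which existence and linearity are required for all regularity structures and all models.
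\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
 & existence & uniqueness & bounded linear choice\\ \hline
$\gamma>\sigma_p\vee\sigma_q$ & yes & yes & yes\\
$\sigma_q<\gamma<\sigma_p$ & yes & no & no\\
$\gamma<\sigma_p\wedge\sigma_q$ & yes & no & iff $p,q\ge1$\\
$\gamma\in\Sigma_{p,q}$ & no & -- & --
\end{tabular}
\end{center}
For $p,q\ge1$ the set $\Sigma_{p,q}$ is the familiar critical point $\gamma=0$. It opens up into a closed interval if $q<1\wedge p$, and it splits into two points if $p<1\wedge q$. For the Besov spaces considered here, the answer to Zorin-Kranich's question has two parts. The restriction $\gamma>\sigma_p$ is needed to have both existence and uniqueness, but for existence alone only $\gamma=\sigma_p$ has to be excluded (Theorem \ref{thm:besov}).

The positive results below $\sigma_p$ rest on the observation that a Dirac mass is an admissible error in that range. We use Dirac masses as counterterms in the usual telescoping series. Several other ingredients are borrowed. Local approximations are glued as in Whitney's extension theorem \cite{Whi}, and our coherence condition imitates the fractional Haj\l asz gradients of Koskela, Yang and Zhou \cite{KYZ}. The stopping time argument is the one behind atomic decompositions, cf.\ Frazier and Jawerth \cite{FJ}. The counterexamples use sparse bumps on many scales, in the spirit of Christ and Seeger \cite{CS}, and Day's argument \cite{Day} that $L^p$ has no dual for $p<1$.

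\subsection*{Regularity structures}
Fix a scaling $\s\in\N^d$ with $\s_i\ge1$. We write $\ds=\sum_i\s_i$ and $\|x\|_\s=\max_i|x_i|^{1/\s_i}$, and $Q(x,R)$ for the closed balls of this metric. A multi-index has order $|k|=\sum_ik_i$ and scaled degree $|k|_\s=\sum_i\s_ik_i$. Throughout, $0<p,q\le\infty$ and $\gamma\in\R$. We put
\[
u=1\wedge p\wedge q,\qquad\text{so that}\qquad\sigma_u=\sigma_p\vee\sigma_q,
\]
and we fix an integer $r\ge1$ with
\begin{equation}\label{eq:r}
r>\sigma_u-\gamma .
\end{equation}
This condition is void if $\gamma>\sigma_u$.

Let $\B^r$ be the set of smooth $\eta$ supported in $Q(0,1)$ with $|\partial^k\eta|\le1$ for $|k|\le r$. We set $\eta^\lambda_x(z)=\lambda^{-\ds}\eta\big((\lambda^{-\s_i}(z_i-x_i))_i\big)$ and, for a distribution $\xi$,
\[
\B_n(x)=\{\eta^{2^{-n}}_x\colon\eta\in\B^r\},\qquad
N_n\xi(x)=\sup_{\phi\in\B_n(x)}|\langle\xi,\phi\rangle|,\qquad n\ge0 .
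\]

A \emph{regularity structure} $(\A,\T,\G)$ consists of a locally finite set $\A\subset\R$ bounded from below, a direct sum $\T=\bigoplus_{\zeta\in\A}\T_\zeta$ of Banach spaces, and a group $\G$ of linear maps with $(\Gamma-1)\T_\zeta\subset\T^-_\zeta:=\bigoplus_{\beta<\zeta}\T_\beta$. We write $\A_\gamma=\A\cap(-\infty,\gamma)$, and $|\tau|_\zeta$ for the norm of the component of $\tau$ in $\T_\zeta$. A \emph{model} consists of linear maps $\Pi_x\colon\T\to\mathcal D'(\R^d)$ and elements $\Gamma_{x,y}\in\G$ with $\Gamma_{x,y}\Gamma_{y,z}=\Gamma_{x,z}$ and $\Pi_y=\Pi_x\Gamma_{x,y}$, such that
\[
|\langle\Pi_x\tau,\eta_x^\lambda\rangle|\le\|\Pi\|\,|\tau|_\zeta\,\lambda^\zeta,\qquad
|\Gamma_{x,y}\tau|_\beta\le\|\Gamma\|\,|\tau|_\zeta\,\|x-y\|_\s^{\zeta-\beta}.
\]
These bounds are required for $\beta\le\zeta$ in $\A_\gamma$, $\tau\in\T_\zeta$, $\eta\in\B^r$, $\lambda\in(0,1]$ and $\|x-y\|_\s\le4$. They persist when $r$ is increased, so \eqref{eq:r} excludes no model. Constants in $\lesssim$ may depend on $\s,p,q,\gamma,r$ and $\A_\gamma$.

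\subsection*{Outline of the paper}
Section \ref{sec:harmonic} contains a convergence criterion, which is where the set $\Sigma_{p,q}$ first appears. In Section \ref{sec:modelled} we define the spaces of modelled distributions. Section \ref{sec:recon} states the main theorem and proves its positive half, and Section \ref{sec:sharp} provides the counterexamples. The Besov scale is discussed in Section \ref{sec:besov}.

\section{Some harmonic analysis}\label{sec:harmonic}

We write $\av_t(g;E)=(|E|^{-1}\int_E|g|^t)^{1/t}$, which is the essential supremum if $t=\infty$. For a sequence $g=(g_n)_{n\ge0}$ of measurable functions we define
\begin{align*}
\|g\|_{p,q}&=\big\|\,\|g_n(x)\|_{\ell^q}\big\|_{L^p}\qquad(p<\infty),\\
\|g\|_{\infty,q}&=\sup_{x\in\R^d,\ j\ge0}\av_q\big(\|(g_n)_{n\ge j}\|_{\ell^q};Q(x,2^{-j})\big).
\end{align*}
The second line is the usual convention for $p=\infty$, cf.\ \cite{FJ}. We also write $\|g_n\|_{p,q}$ when $g_n$ is an explicit expression in $n$. Minkowski's inequality gives
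\begin{equation}\label{eq:subadd}
\Big\|\sum_i|g^i|\Big\|_{p,q}^u\le\Big\|\Big(\sum_i|g^i|^u\Big)^{1/u}\Big\|_{p,q}^u\le\sum_i\|g^i\|_{p,q}^u .
\end{equation}
In particular, terms with geometrically decaying quasi-norms can be summed.

Let $\I_n$, $n\ge0$, be the tiling of $\R^d$ by translates of $\prod_i[0,2^{-(n+1)\s_i})$ which contains this box. The tilings are nested. A box $I\in\I_n$ has \emph{generation} $n_I=n$ and diameter $2^{-n-1}$, and $I^*$ denotes its closed $2^{-n-1}$-neighbourhood. Thus $I^*\subset Q(x,2^{-n})$ for all $x\in I$. We let $U\in\I_0$ be the box containing the origin.

Mollifying $\one_I$ at scale $2^{-n}$ gives a smooth partition of unity $(\theta_I)_{I\in\I_n}$ with $0\le\theta_I\le1$, $\supp\theta_I\subset I^*$ and $|\partial^k\theta_I|\lesssim_k2^{n|k|_\s}$. For smooth $\phi$ we put
\[
[\phi]_I=\max_{|k|\le r}2^{-n_I|k|_\s}\sup_{I^*}|\partial^k\phi| .
\]
By the Leibniz rule, $\theta_I\phi\in C|I|[\phi]_I\,\B_{n_I}(x)$ for every $x\in I$. Consequently, for every test function $\phi$ and every $n\ge0$,
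\begin{equation}\label{eq:local}
|\langle\xi,\phi\rangle|\lesssim\sum_{I\in\I_n}|I|\,[\phi]_I\inf_IN_n\xi .
\end{equation}
The same argument shows that $\sum_i\xi_i$ converges absolutely in $\mathcal D'$ if $\sum_iN_0\xi_i<\infty$ almost everywhere: choose in each $I\in\I_0$ a point where this sum is finite.

A \emph{step sequence} is a sequence $c_n=\sum_{I\in\I_n}c_I\one_I$ with $c_I\ge0$. The \emph{step minorant} of a non-negative sequence $g$ is given by $c_I=\inf_Ig_{n_I}$. Step sequences satisfy $\|\sup_nc_n\|_{L^p}\lesssim\|c\|_{p,q}$, also when $p=\infty$. For $l\ge0$, and with $c_m=0$ for $m<0$, we define
\[
(A^t_lc)_n(x)=\av_t\big(c_{n+l};Q(x,4\cdot2^{-n})\big),\qquad
(S_lc)_n(x)=\sup_{Q(x,4\cdot2^{-n})}c_{n-l}.
\]

\begin{lemma}\label{lem:shift}
Let $t\in[u,1]$ and $\eps>0$. Uniformly over step sequences $c$ and $l\ge0$,
\[
\|A^t_lc\|_{p,q}\lesssim_\eps2^{l(\ds(1/u-1/t)+\eps)}\|c\|_{p,q},\qquad
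\|S_lc\|_{p,q}\lesssim_\eps2^{l\eps}\|c\|_{p,q}.
\]
\end{lemma}

\begin{proof}
For $0<\kappa\le u$, the embeddings $\ell^\kappa\subset\ell^t\subset\ell^\infty$ give
\begin{align*}
(A^t_lc)_n(x)&\lesssim2^{l\ds(1/\kappa-1/t)}\av_\kappa\big(c_{n+l};Q(x,5\cdot2^{-n})\big),\\
(S_lc)_n(x)&\lesssim\av_\kappa\big(c_{n-l};Q(x,5\cdot2^{l-n})\big).
\end{align*}
By the Fefferman--Stein inequality \cite{FeS}, the maximal operator $\mathcal M$ is bounded on $L^a(\ell^b)$ for $1<a<\infty$ and $1<b\le\infty$. For our balls this follows by iterating the one-dimensional case. If $p<\infty$, take $\kappa<u$ close to $u$ and apply it with $a=p/\kappa$ and $b=q/\kappa$.

The case $p=q=\infty$ is trivial. If $q<p=\infty$, take $\kappa=u$, bound $\av_u$ by $\av_q$, and integrate the $q$-th powers over a ball of radius $2^{-j}$. Fubini's theorem takes care of all terms of $A^t_lc$ with $n\ge j$ and all terms of $S_lc$ with $n\ge j+l$. Each of the $l$ remaining terms of $S_lc$ is $\lesssim\|c\|_{\infty,q}$ pointwise.
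\end{proof}

\begin{lemma}\label{lem:thin}
Let $p\vee q<t<\infty$ and $\eps\in(0,1]$. If $c$ is a step sequence and the sets $E_I\subset I$ satisfy $|E_I|\le\eps|I|$, then $Y=\sum_Ic_I^q\one_{E_I}$ satisfies $\|Y^{1/q}\|_{L^p}\lesssim_t\eps^{1/t}\|c\|_{p,q}$.
\end{lemma}

\begin{proof}
Put $H_n=(\sum_{m\le n}c_m^q)^{1/q}$ and $H=\sup_nH_n$. Suppose that $p\le q$. Since $H\ge H_n$ and $H_n$ is constant on the boxes of $\I_n$,
\[
\int YH^{p-q}\le\eps\int\sum_n(H_n^q-H_{n-1}^q)H_n^{p-q}\le\frac{\eps q}p\int H^p,
\]
where terms with $c_n=0$ are omitted. H\"older's inequality now gives
\[
\int Y^{p/q}\le\Big(\int YH^{p-q}\Big)^{p/q}\Big(\int H^p\Big)^{1-p/q}\lesssim\eps^{p/q}\int H^p .
\]
If $p>q$, let $g\ge0$ have norm one in $L^{(p/q)'}$, and put $b=(t/q)'<(p/q)'$. Then $\int_{E_I}g\le\eps^{q/t}|I|\av_b(g;I)$. Hence $\int Yg\lesssim\eps^{q/t}\int H^q(\mathcal Mg^b)^{1/b}\lesssim\eps^{q/t}\|H\|_{L^p}^q$, and we conclude by duality.
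\end{proof}

We call a distribution $a$ an \emph{$I$-block of size $b$} if $|\langle a,\phi\rangle|\le b\,|I|\,[\phi]_I$ for all test functions $\phi$. Such a block is supported in $I^*$.

\begin{lemma}\label{lem:block}
Let $a$ be an $I$-block of size $b$. There is a signed measure $\mu$ on $I$, depending linearly on $a$, such that for $0\le n\le n_I$ and $l=n_I-n$,
\begin{equation}\label{eq:block}
N_na(x)\lesssim b\,2^{-l\ds},\qquad N_n(a-\mu)(x)\lesssim b\,2^{-l(\ds+r)}.
\end{equation}
Both left hand sides vanish unless $I\subset Q(x,2^{1-n})$. We may take $\mu$ to be of either of the following types:
\begin{itemize}
\item[i)] \emph{diffuse}, that is, with a density bounded by $Cb$;
\item[ii)] \emph{atomic}, that is, of total variation $\lesssim b|I|$ and carried by the rescaled copy in $I$ of a fixed finite subset of the interior of $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale $I$ to $U$. Every linear functional on the polynomials of degree less than $r$ is represented by a polynomial density on $U$. It is also represented by a combination of point evaluations on a fixed grid of $r^d$ interior points. In both cases this gives a measure $\mu$ of the required size which agrees with $a$ on these polynomials.

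Let $\phi\in\B_n(x)$. Then $[\phi]_I\le2^{n\ds}$, and $[\phi]_I=0$ unless $I\subset Q(x,2^{1-n})$. If $\pi$ is the Taylor polynomial of $\phi$ of degree $r-1$ at a point of $I$, then $[\phi-\pi]_I\lesssim2^{n\ds}2^{-lr}$, because $|k|_\s\ge|k|$. This proves all claims.
\end{proof}

The following criterion plays the role of the wavelet convergence criterion of \cite[Sec.\ 2]{HR}. The series of blocks need not converge, and we only ask for a distribution which resembles its $n$-th partial sum at scale $2^{-n}$.

\begin{proposition}\label{prop:sum}
Let $\gamma\notin\Sigma_{p,q}$, let $c$ be a step sequence with $\|c\|_{p,q}<\infty$, and for each box $I$ let $a_I$ be an $I$-block of size $2^{-n_I\gamma}c_I$. Then there is a distribution $\Lambda$ with
\begin{equation}\label{eq:sum}
\Big\|2^{n\gamma}N_n\Big(\Lambda-\sum_{n_I<n}a_I\Big)\Big\|_{p,q}\lesssim\|c\|_{p,q}.
\end{equation}
If $\gamma>\sigma_u$, one can take $\Lambda=\sum_Ia_I$. If $\gamma<\sigma_p\wedge\sigma_q$, one can take $\Lambda$ to be linear in $(a_I)$.
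\end{proposition}

\begin{proof}
In each of the three cases, the series defining $\Lambda$ converges by the estimates for $n=0$ and the remark after \eqref{eq:local}.

\emph{Case 1: $\gamma>\sigma_u$.} The first bound in \eqref{eq:block} gives
\[
2^{n\gamma}\sum_{n_I\ge n}N_na_I\lesssim\sum_{l\ge0}2^{-l\gamma}(A^1_lc)_n .
\]
By Lemma \ref{lem:shift}, the $l$-th term has quasi-norm $\lesssim2^{l(\sigma_u-\gamma+\eps)}\|c\|_{p,q}$. We sum these bounds by \eqref{eq:subadd}.

\emph{Case 2: $\gamma<\sigma_p\wedge\sigma_q$.} Let $\mu_I$ be the measure attached to $a_I$ by Lemma \ref{lem:block}. We take it diffuse if $\gamma<0$ and atomic if $\gamma\ge0$. With $\Lambda=\sum_I(a_I-\mu_I)$ we have
\[
\Lambda-\sum_{n_I<n}a_I=\sum_{n_I\ge n}(a_I-\mu_I)-\sum_{n_I<n}\mu_I .
\]
The first sum contributes at most $C\sum_{l\ge0}2^{-l(\gamma+r)}A^1_lc$, which is admissible by \eqref{eq:r}. If $\gamma<0$, the second sum contributes at most $C\sum_{l\ge1}2^{l\gamma}S_lc$, which is admissible as well.

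If $\gamma\ge0$, then $p,q<1$. For $l\ge1$ and $n=n_I+l$, let $E_{I,l}$ be the union of the balls of radius $2^{-n}$ around the atoms of $\mu_I$. Then
\[
2^{n\gamma}N_n\mu_I\lesssim2^{l(\gamma+\ds)}c_I\one_{E_{I,l}},\qquad|E_{I,l}|\lesssim2^{-l\ds}|I| .
\]
There is a fixed $l_0$ such that $E_{I,l}\subset I$ for $l\ge l_0$. For these $l$, Lemma \ref{lem:thin} bounds the contribution of all $I$ by $C2^{l(\gamma+\ds-\ds/t)}\|c\|_{p,q}$, for any $t>p\vee q$. Since $\gamma<\sigma_{p\vee q}$, the exponent is negative when $t$ is close to $p\vee q$. The finitely many $l<l_0$ contribute at most $CS_lc$ each.

\emph{Case 3: $\sigma_q<\gamma<\sigma_p$.} Here $\gamma>0$, $p<1$ and $p<q$, so that $u=p$. We group the boxes into trees and use one counterterm for each tree. Let $H=\|(c_n)_n\|_{\ell^q}$, and for a box $I$ let $H_I=\|(c_{I'})_{I'\supset I}\|_{\ell^q}$. For $k\in\Z$ put
\[
\mathcal C_k=\{I\colon2^k<H_I\le2^{k+1}\}.
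\]
Every box with $c_I\neq0$ lies in exactly one $\mathcal C_k$. Each maximal box $R$ of $\mathcal C_k$ defines a tree $T=\{I\in\mathcal C_k\colon I\subset R\}$. For fixed $k$, the maximal boxes are disjoint subsets of $\{H>2^k\}$. Writing $k$ and $R$ for the data of $T$, we therefore have
\begin{equation}\label{eq:trees}
\sum_T2^{kp}|R|\lesssim\|c\|_{p,q}^p,\qquad\big\|(c_I\one_I)_{I\in T}\big\|_{\ell^q}\le2^{k+1}\one_R .
\end{equation}

For $I\subset R$ we have $[\phi]_I\le[\phi]_R$. Since $c_I\le2^{k+1}$ on $T$ and $\gamma>0$, the sum $a_T=\sum_{I\in T}a_I$ is an $R$-block of size $C2^k2^{-n_R\gamma}$. Let $\mu_T$ be the atomic measure attached to it, and set $\Lambda=\sum_T(a_T-\mu_T)$. By \eqref{eq:subadd} and \eqref{eq:trees}, it suffices to prove
\begin{equation}\label{eq:onetree}
\Big\|2^{n\gamma}N_n\Big(\sum_{I\in T,\ n_I\ge n}a_I-\mu_T\Big)\Big\|_{p,q}\lesssim2^k|R|^{1/p}.
\end{equation}

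For $n=n_R-l$ with $l\ge1$, the second bound in \eqref{eq:block} shows that the $n$-th term is $\lesssim2^k2^{-l(\gamma+\ds+r)}$ and is supported in a ball of radius $2^{1-n}$. Its $L^p$ quasi-norm is thus $\lesssim2^k|R|^{1/p}2^{-l(\gamma+r-\sigma_p)}$, which is summable by \eqref{eq:r}.

For $n=n_R+l$ with $l\ge0$, we treat the blocks and the counterterm separately. The function $2^{n\gamma}N_n\mu_T$ is $\lesssim2^k2^{l(\gamma+\ds)}$ and is supported in $r^d$ balls of radius $2^{-n}$. Its $L^p$ quasi-norm is $\lesssim2^k|R|^{1/p}2^{l(\gamma-\sigma_p)}$, which is summable. To the blocks we apply Case 1 with the exponents $(q,q)$, as we may because $\gamma>\sigma_q$. By \eqref{eq:trees}, their contribution is $\lesssim2^k|R|^{1/q}$ in $\|\cdot\|_{q,q}$. For $n\ge n_R$ it is supported in a fixed ball of volume $\lesssim|R|$, so H\"older's inequality gives \eqref{eq:onetree}.
\end{proof}

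\begin{proposition}\label{prop:null}
The condition $\|2^{n\gamma}N_n\xi\|_{p,q}<\infty$ forces $\xi=0$ if, and only if,
\begin{equation}\label{eq:unique}
\gamma>\sigma_p,\qquad\text{or}\qquad\gamma=\sigma_p\ \text{ and at least one of }p<1,\ q<\infty\text{ holds}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:unique} fails. If $p<1$, a Dirac mass satisfies the condition, since $\|N_n\delta_0\|_{L^p}\lesssim2^{-n\sigma_p}$. If $p\ge1$, every test function satisfies it.

Now assume \eqref{eq:unique}. Let $c$ be the step minorant of $(2^{n\gamma}N_n\xi)_n$, and put $H=\sup_nc_n\in L^p$. Let $\phi$ be a test function and $O$ a bounded neighbourhood of its support. For large $n$, \eqref{eq:local} gives
\[
|\langle\xi,\phi\rangle|\lesssim\|\phi\|_{L^\infty}2^{-n\gamma}\sum_{I\in\I_n,\ I\subset O}|I|\,c_I .
\]
If $p\ge1$ and $\gamma>0$, this tends to zero. If $p\ge1$, $\gamma=0$ and $q<\infty$, then $c_n\to0$ almost everywhere, and it tends to zero by dominated convergence.

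If $p<1$, the sum is $\lesssim2^{n\sigma_p}\|H\|_{L^p(O)}$. Shrinking $O$, we get $|\langle\xi,\phi\rangle|\lesssim\|\phi\|_{L^\infty}\|H\|_{L^p(\supp\phi)}$. We apply this to $\theta_I\phi$ and sum over $I\in\I_m$:
\[
|\langle\xi,\phi\rangle|\lesssim\|\phi\|_{L^\infty}\|H\|_{L^p}^p\sup_{I\in\I_m}\|H\|_{L^p(I^*)}^{1-p}.
\]
The right hand side tends to zero as $m\to\infty$.
\end{proof}

\section{Spaces of modelled distributions}\label{sec:modelled}

Fix a regularity structure and a model. For a measurable $f\colon\R^d\to\T_\gamma^-$ we write $|f|=\max_\zeta|f|_\zeta$ and $\Delta_hf(x)=f(x+h)-\Gamma_{x+h,x}f(x)$, and we put
\[
\osc^\zeta_nf(x)=\av_u\big(h\mapsto|\Delta_hf(x)|_\zeta;\,Q(0,4\cdot2^{-n})\big).
\]

\begin{definition}\label{def:F}
The space $\F^\gamma_{p,q}$ consists of all $f$, up to null sets, for which
\[
\tn f=\big\||f|\big\|_{L^p}+[f]<\infty,\qquad\text{where}\quad
[f]=\max_{\zeta\in\A_\gamma}\big\|2^{n(\gamma-\zeta)}\osc_n^\zeta f\big\|_{p,q}.
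\]
If $\bar f$ is modelled on a second model $(\bar\Pi,\bar\Gamma)$, then $[f;\bar f]$ is defined like $[f]$, with $\Delta_hf-\bar\Delta_h\bar f$ in place of $\Delta_hf$.
\end{definition}

\begin{remark}\label{rem:def}
For $1\le p<\infty$ and $q\ge1$ this is the space of \cite[Sec.\ 3]{HR}, where the scale is a continuous parameter $\lambda$. Indeed, a mean at scale $\lambda$ is bounded by a multiple of the mean at any scale in $[\lambda,2\lambda]$, and the term $n=0$ is bounded by $C(1+\|\Gamma\|)\||f|\|_{L^p}$. The suprema over test functions can be discretised in the same way.

If $u<1$, we use $L^u$ means, so $f$ need not be locally integrable. Proposition \ref{prop:poly} shows that this choice gives back the spaces $F^\gamma_{p,q}$ on the polynomial structure. Keeping $L^1$ means would give a smaller space. Our existence results hold for it a fortiori, but we do not claim that they are sharp for that space.
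\end{remark}

It is convenient to work with \emph{germs}, that is, with families $F=(F_x)_{x\in\R^d}$ of distributions such that $x\mapsto\langle F_x,\phi\rangle$ is measurable for every test function $\phi$. A modelled distribution defines the germ $(\Pi f)_x=\Pi_xf(x)$.

\begin{definition}
The \emph{error} of a distribution $\xi$ relative to a germ $F$ is
\[
\E(\xi,F)=\|e\|_{p,q},\qquad e_n(x)=2^{n\gamma}N_n(\xi-F_x)(x).
\]
If $\E(\xi,F)<\infty$, we call $\xi$ a \emph{reconstruction} of $F$, and of $f$ when $F=\Pi f$. A sequence $\omega$ of measurable functions with values in $[0,\infty]$ is a \emph{coherence modulus} of $F$ if
\begin{equation}\label{eq:coh}
|\langle F_x-F_y,\phi\rangle|\le2^{-n\gamma}\big(\omega_n(x)+\omega_n(y)\big)
\end{equation}
for all $n\ge0$, all $x,y\in\R^d$ and all $\phi\in\B_n(x)\cap\B_n(y)$.
\end{definition}

The quantity $\E(\xi,\Pi f)$ is the dyadic form of the left hand side of the reconstruction bound in \cite[Thm 5.1]{HR}. For any $\xi$, the sequence $e$ is a coherence modulus of $F$. Hence a germ can only have a reconstruction if it has a modulus with $\|\omega\|_{p,q}<\infty$.

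\begin{lemma}\label{lem:coh}
The germ $\Pi f$ has a coherence modulus with $\|\omega\|_{p,q}\lesssim\|\Pi\|[f]$. The germ $\Pi f-\bar\Pi\bar f$ has one with $\|\omega\|_{p,q}\lesssim\|\Pi\|[f;\bar f]+\|\Pi-\bar\Pi\|[\bar f]$.
\end{lemma}

\begin{proof}
Let $F=\Pi f$. Since $F_z-F_x=\Pi_z\Delta_{z-x}f(x)$, we have
\begin{equation}\label{eq:incr}
N_n(F_z-F_x)(z)\le\|\Pi\|\sum_{\zeta\in\A_\gamma}2^{-n\zeta}|\Delta_{z-x}f(x)|_\zeta .
\end{equation}
Let $\phi\in\B_n(x)\cap\B_n(y)$. Only boundedly many $I\in\I_n$ have $\theta_I\phi\ne0$, and they lie in $Q(x,2^{1-n})\cap Q(y,2^{1-n})$. For each of them and every $z\in I$,
\[
|\langle F_x-F_y,\theta_I\phi\rangle|\lesssim N_n(F_z-F_x)(z)+N_n(F_z-F_y)(z).
\]
Taking the $L^u$ mean over $z\in I$ gives \eqref{eq:coh} with $\omega_n=C\|\Pi\|\sum_\zeta2^{n(\gamma-\zeta)}\osc^\zeta_nf$. For $F=\Pi f-\bar\Pi\bar f$ we argue in the same way, starting from
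\[
F_z-F_x=\Pi_z\big(\Delta_{z-x}f(x)-\bar\Delta_{z-x}\bar f(x)\big)+(\Pi_z-\bar\Pi_z)\bar\Delta_{z-x}\bar f(x).\qedhere
\]
\end{proof}

We close this section with a supply of examples. Let $\alpha\le0$ be such that $s=\gamma-\alpha$ is positive and not an integer. Let $W$ be a continuous linear functional on $\mathcal C^r_c(\R^d)$ with
\begin{equation}\label{eq:W}
|\langle W,\eta_x^\lambda\rangle|\lesssim\lambda^\alpha\max_{|k|\le r}\|\partial^k\eta\|_{L^\infty}
\end{equation}
for all $x$, all $\lambda\in(0,1]$ and all $\eta\in\mathcal C^r$ supported in $Q(0,1)$. Consider the regularity structure spanned by symbols $X^k\Xi$ of homogeneity $\alpha+|k|_\s$, with the model
\begin{equation}\label{eq:model}
\Pi_xX^k\Xi=(\cdot-x)^kW,\qquad\Gamma_{x,y}X^k\Xi=(X+x-y)^k\Xi .
\end{equation}
For $W=1$ and $\alpha=0$ this is the polynomial structure. For $\alpha\notin\Z$, the polynomial structure may be added as a direct summand without affecting what follows. We put $M=r+2\lceil s\rceil$ and define, for $v\in\mathcal C^M$,
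\[
Jv(x)=\sum_{|k|_\s<s}\frac{\partial^kv(x)}{k!}X^k\Xi .
\]

\begin{lemma}\label{lem:lift}
Let $c$ be a step sequence with $\|c\|_{p,q}<\infty$, and let $v_m\in\mathcal C^M$, $m\ge0$, satisfy $|\partial^kv_m|\lesssim2^{m(|k|_\s-s)}c_m$ for $|k|\le M$. Put $v_{<n}=\sum_{m<n}v_m$. Then $f=\sum_mJv_m$ converges almost everywhere, and
\[
\tn f+\big\|2^{n\gamma}N_n\big(v_{<n}W-\Pi_xf(x)\big)(x)\big\|_{p,q}\lesssim\|c\|_{p,q}.
\]
\end{lemma}

\begin{proof}
Let $\delta=\operatorname{dist}(s,\Z)$. We have $|Jv_m|\lesssim2^{-m\delta}c_m$, which gives the convergence and the bound on $\||f|\|_{L^p}$.

Let $T_xv=\sum_{|k|_\s<s}\partial^kv(x)(\cdot-x)^k/k!$. Fix $y\in Q(x,4\cdot2^{-n})$ and $|k|\le r+\lceil s\rceil$. For $m<n$, Taylor's formula of order $\lceil s\rceil-1$ writes $\partial^k(v_m-T_xv_m)(y)$ as a bounded number of terms $\partial^{k+j}v_m(z)(y-x)^j/j!$. Here $|k+j|_\s>s$, and $z$ lies on the segment from $x$ to $y$. Therefore
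\begin{equation}\label{eq:low}
2^{n(s-|k|_\s)}|\partial^k(v_m-T_xv_m)(y)|\lesssim2^{-(n-m)\delta}(S_{n-m}c)_n(x).
\end{equation}
For $m\ge n$ we estimate each term directly and find
\begin{equation}\label{eq:high}
2^{n(s-|k|_\s)}|\partial^kT_xv_m(y)|\lesssim2^{-(m-n)\delta}c_m(x).
\end{equation}
If $m\ge n$ and $|k|_\s<s$, we also have $2^{n(s-|k|_\s)}|\partial^kv_m(y)|\lesssim2^{-(m-n)\delta}c_m(y)$.

The coefficient of $X^k\Xi$ in $\Delta_{y-x}f(x)$ is $\sum_m\partial^k(v_m-T_xv_m)(y)/k!$. Hence
\[
2^{n(\gamma-\zeta)}\osc_n^\zeta f\lesssim\sum_{l\ge0}2^{-l\delta}\big((S_lc)_n+c_{n+l}\big)+\Big(\sum_{l\ge0}2^{-l\delta u}(A_l^uc)_n^u\Big)^{1/u},
\]
and $[f]\lesssim\|c\|_{p,q}$ by Lemma \ref{lem:shift} and \eqref{eq:subadd}. Finally,
\[
v_{<n}W-\Pi_xf(x)=\Big(\sum_{m<n}(v_m-T_xv_m)-\sum_{m\ge n}T_xv_m\Big)W .
\]
By \eqref{eq:W}, \eqref{eq:low} and \eqref{eq:high}, the quantity $2^{n\gamma}N_n(v_{<n}W-\Pi_xf(x))(x)$ is bounded by a multiple of the first sum in the estimate for $\osc_n^\zeta f$.
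\end{proof}

\section{The reconstruction operator}\label{sec:recon}

By a \emph{linear reconstruction operator} for a given model we mean a linear map $\Recon\colon\F^\gamma_{p,q}\to\mathcal D'$ such that $\E(\Recon f,\Pi f)\le C\tn f$ for some constant $C$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<p,q\le\infty$ and $\gamma\in\R$, and let $r$ satisfy \eqref{eq:r}.
\begin{itemize}\itemsep3pt
\item[i)] Let $\gamma\notin\Sigma_{p,q}$. Every germ $F$ with a coherence modulus of finite quasi-norm has a reconstruction $\xi$, and $\E(\xi,F)\lesssim\|\omega\|_{p,q}$. In particular, for every regularity structure and every model, each $f\in\F^\gamma_{p,q}$ has a reconstruction with
\[
\E(\xi,\Pi f)\lesssim\|\Pi\|\,[f].
\]
\item[ii)] Let $\gamma\in\Sigma_{p,q}$. There are a regularity structure, a model and an element of $\F^\gamma_{p,q}$ which has no reconstruction.
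\item[iii)] A reconstruction, if it exists, is unique if and only if \eqref{eq:unique} holds. For $\gamma\notin\Sigma_{p,q}$ this is equivalent to $\gamma>\sigma_p\vee\sigma_q$.
\item[iv)] A linear reconstruction operator exists for every regularity structure and every model if, and only if, either $\gamma>\sigma_p\vee\sigma_q$, or $\gamma<0$ and $p,q\ge1$.
\end{itemize}
\end{theorem}

We prove the positive assertions now. Part ii) and the ``only if'' in iv) are proved in Section \ref{sec:sharp}.

\begin{proof}[Proof of i), iii) and the ``if'' in iv)]
\emph{Step 1: Gluing.} Put $\tilde\omega_n=\omega_{n-1}+\omega_n$, with $\omega_{-1}=0$, and let $w$ be the step minorant of $\tilde\omega$. Then $\|w\|_{p,q}\lesssim\|\omega\|_{p,q}$. We choose points $z_I\in I$ with $\tilde\omega_{n_I}(z_I)\le2w_I$. This is possible if $\|\omega\|_{p,q}=0$, since the infima are then attained. Otherwise we first add a small multiple of $2^{-n}e^{-|x|}$ to $\omega_n$, which makes all $w_I$ positive. Define
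\[
\xi_n=\sum_{I\in\I_n}\theta_IF_{z_I}.
\]
If $\phi\in\B_n(x)$ and $I\in\I_n$, then $\theta_I\phi$ is a bounded multiple of an element of $\B_n(x)\cap\B_n(z_I)$. Hence \eqref{eq:coh} gives
\begin{equation}\label{eq:glue}
2^{n\gamma}N_n(\xi_n-F_x)(x)\lesssim\omega_n(x)+(S_0w)_n(x).
\end{equation}

\emph{Step 2: Summation.} We have $\xi_{n+1}-\xi_n=\sum_{I\in\I_n}a_I$, where
\[
a_I=\sum_{I'\in\I_{n+1}}\theta_I\theta_{I'}(F_{z_{I'}}-F_{z_I}).
\]
For every test function $\phi$, the product $\theta_I\theta_{I'}\phi$ lies in $C|I|[\phi]_I\,\B_n(z)$ for all $z\in I\cup I'$. By \eqref{eq:coh}, $a_I$ is an $I$-block of size $2^{-n\gamma}c_I$ with $c_I=C(w_I+\sum_{I'}w_{I'})$. The sum runs over those $I'\in\I_{n+1}$ for which $\theta_I\theta_{I'}\ne0$. Thus $c\lesssim w+A^1_1w$, and $\|c\|_{p,q}\lesssim\|\omega\|_{p,q}$.

Let $\Lambda$ be given by Proposition \ref{prop:sum}, and put $\xi=\xi_0+\Lambda$. Then
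\[
\xi-F_x=\Big(\Lambda-\sum_{n_I<n}a_I\Big)+(\xi_n-F_x),
\]
so \eqref{eq:sum} and \eqref{eq:glue} give $\E(\xi,F)\lesssim\|\omega\|_{p,q}$. Together with Lemma \ref{lem:coh}, this proves i).

\emph{Step 3: Uniqueness.} The reconstructions of a germ differ exactly by the distributions considered in Proposition \ref{prop:null}. This proves iii).

\emph{Step 4: Linearity.} For $\gamma>\sigma_u$, linearity follows from uniqueness. Let $\gamma<0$ and $p,q\ge1$, so that $u=1$ and $f$ is locally integrable. In Steps 1 and 2 we replace $F_{z_I}$ by the mean $F_I=|I|^{-1}\int_I\Pi_zf(z)\,\mathrm dz$, and we take $\omega$ from the proof of Lemma \ref{lem:coh}. Averaging \eqref{eq:incr} gives
\[
|\langle F_I-F_x,\phi\rangle|\lesssim2^{-n\gamma}\omega_n(x)
\]
whenever $I\in\I_n\cup\I_{n+1}$, $I\subset Q(x,4\cdot2^{-n})$ and $\phi\in\bigcap_{z\in I}\B_n(z)$. So \eqref{eq:glue} holds without its last term. Inserting $F_x$, for $x\in I$, in the formula for $a_I$ shows that we may take $c_I=C\inf_I\omega_{n_I}$. Now $\xi_0$, the blocks and $\Lambda$ all depend linearly on $f$.
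\end{proof}

\begin{remark}
In \cite{HR} the derivatives of test functions are counted by scaled degree. For $\gamma>\sigma_u$ the proof above only uses the Leibniz rule, so it applies to that convention as well.
\end{remark}

The stability with respect to the model holds in the whole range of existence.

\begin{corollary}
Let $\gamma\notin\Sigma_{p,q}$, and let $f,\bar f\in\F^\gamma_{p,q}$ be modelled on $(\Pi,\Gamma)$ and $(\bar\Pi,\bar\Gamma)$, respectively. For every reconstruction $\xi$ of $f$ there is a reconstruction $\bar\xi$ of $\bar f$ with
\[
\E(\xi-\bar\xi,\Pi f-\bar\Pi\bar f)\lesssim\|\Pi\|\,[f;\bar f]+\|\Pi-\bar\Pi\|\,[\bar f].
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} i) and Lemma \ref{lem:coh} to the germ $\Pi f-\bar\Pi\bar f$, and subtract the result from $\xi$.
\end{proof}

We turn to the regularity of a reconstruction. Put $N_0^\alpha=N_0$. For $n\ge1$, define $N_n^\alpha$ like $N_n$, using only test functions which annihilate polynomials of scaled degree at most $\alpha$. The quasi-norm $\|2^{n\alpha}N^\alpha_n\xi\|_{p,q}$ is the dyadic form of the one in \cite[Def.\ 2.1]{HR}, and we use it to define $F^\alpha_{p,q}$ for all $p$ and $q$.

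\begin{proposition}\label{prop:target}
Let $\alpha\le\gamma$ be such that $\Pi_x\tau$ is a polynomial of scaled degree at most $\alpha$ for all $\tau\in\T_\alpha^-$. Then every reconstruction $\xi$ of $f\in\F^\gamma_{p,q}$ lies in $F^\alpha_{p,\infty}$, and in $F^\gamma_{p,q}$ if $\alpha=\gamma$. In both cases its quasi-norm is $\lesssim\E(\xi,\Pi f)+\|\Pi\|\,\||f|\|_{L^p}$.
\end{proposition}

In the setting of \cite[Thm 5.1]{HR}, one can take $\alpha=\min(\A\setminus\N)\wedge\gamma$.

\begin{proof}
The model bounds give $2^{n\alpha}N_n^\alpha\xi\le e_n+C\|\Pi\||f|$. If $\alpha=\gamma$, the last term is absent for $n\ge1$. This proves all claims except the membership in $F^\alpha_{p,\infty}$ for $p=\infty$. In that case we obtain the bound for the step minorant of $(2^{n\alpha}N^\alpha_n\xi)_n$. This suffices, because $N^\alpha_{n+1}\xi\lesssim\inf_IN^\alpha_n\xi$ on each $I\in\I_n$, and $N_0\xi$ is controlled by \eqref{eq:local}.
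\end{proof}

The next result extends \cite[Prop.\ 5.4]{HR}.

\begin{proposition}\label{prop:poly}
Let $\gamma>\sigma_p\vee\sigma_q$ and $\gamma\notin\N$. On the polynomial structure, $\Recon$ is an isomorphism from $\F^\gamma_{p,q}$ onto $F^\gamma_{p,q}$.
\end{proposition}

\begin{proof}
The map is bounded by Proposition \ref{prop:target}. If $\Recon f=0$, then for almost every $x$ the polynomial $\Pi_xf(x)$ has scaled degree less than $\gamma$ and satisfies $N_n(\Pi_xf(x))(x)=O(2^{-n\gamma})$. Hence $f=0$.

Let $\xi\in F^\gamma_{p,q}$, and let $c$ be the step minorant of $(2^{n\gamma}N_n^\gamma\xi)_n$. Take a smooth $\rho$ supported in $Q(0,1/4)$, with integral one and $\int x^k\rho=0$ for $0<|k|_\s\le\gamma$. Put $v_0(y)=\langle\xi,\rho^1_y\rangle$ and $v_m(y)=\langle\xi,\rho_y^{2^{-m}}-\rho_y^{2^{1-m}}\rangle$ for $m\ge1$. These test functions are supported in $Q(x,2^{-m})$ for every $x$ in the box of $\I_m$ containing $y$. So $|\partial^kv_m|\lesssim2^{m(|k|_\s-\gamma)}c_m$.

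Lemma \ref{lem:lift} with $W=1$ gives $f=\sum_mJv_m$ with $\tn f\lesssim\|c\|_{p,q}$. Proposition \ref{prop:sum}, applied to the blocks $\one_Iv_{n_I}$, bounds $\|2^{n\gamma}N_n(\xi-v_{<n})\|_{p,q}$. Combining this with the second estimate of Lemma \ref{lem:lift}, we find $\Recon f=\xi$.
\end{proof}

\section{Sharpness of the conditions on the exponents}\label{sec:sharp}

All counterexamples use the model \eqref{eq:model}. Choose $\alpha\in(-r,\gamma\wedge0)$ such that neither $\alpha$ nor $s=\gamma-\alpha$ is an integer. The interval is not empty by \eqref{eq:r}. If $u<1$ and $\gamma<\sigma_u$, we take $\alpha$ so close to $\gamma\wedge0$ that $s<\sigma_u$. For a box $I$, the subscript in $\psi_I$, $\chi_I$ and $V_I$ below denotes transport by the dilation and translation which map $U$ onto $I$.

By Daubechies \cite{Dau}, there is a non-zero $\Psi\in\mathcal C^M_c(\R)$ which annihilates polynomials of degree less than $r$ and for which the functions $\Psi(2^j\cdot-k)$, $j,k\in\Z$, are pairwise orthogonal. Let $\psi$ be the product of $\Psi(2^jx_1-k)$ with a smooth bump in the other variables. We choose $j\ge\s_1$, $k$ and the bump so that $\psi$ is supported in the interior of $U$ and $\av_2(\psi;U)=1$. The functions $\psi_I$ are then pairwise orthogonal. Put
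\[
W=\sum_I2^{-n_I\alpha}\psi_I .
\]
Let $\lambda\sim2^{-n}$, and let $\eta$ have $\mathcal C^r$ norm one. Generation $m$ contributes $O(2^{-m\alpha})$ to $\langle W,\eta_x^\lambda\rangle$ if $m\le n$, and $O(2^{-m\alpha}2^{-(m-n)r})$ if $m>n$. Since $-r<\alpha<0$, this proves \eqref{eq:W}. By orthogonality,
\begin{equation}\label{eq:mass}
\langle W,\psi_I\rangle=2^{-n_I\alpha}|I| .
\end{equation}
Approximating $\psi$ in $\mathcal C^r$ by a smooth function and normalising, we obtain test functions $\varphi^I$ with
\begin{equation}\label{eq:phi}
\varphi^I\in\B_{n_I}(x)\ \text{ for all }x\in I,\qquad\langle W,\varphi^I\rangle\gtrsim2^{-n_I\alpha}.
\end{equation}

We also fix a smooth $\chi$ which is supported in the interior of $U$ and equals one on a non-empty open set. We take $n_1\ge1$ so large that this open set contains a box $V\in\I_{n_1}$, and that every box $I$ with $n_I\ge n_1$ and $I^*\cap\supp\chi\ne\emptyset$ lies in $U$.

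In the following, constants may depend on these choices. We begin with two auxiliary results.

\begin{lemma}\label{lem:open}
If every $f\in\F^\gamma_{p,q}$ has a reconstruction, then every $f$ has one with $\E(\xi,\Pi f)\lesssim\tn f$. In particular, in the situation of Lemma \ref{lem:lift}, there is then a reconstruction $\xi$ of $\sum_mJv_m$ with
\begin{equation}\label{eq:test}
\big\|2^{n\gamma}N_n(\xi-v_{<n}W)\big\|_{p,q}\lesssim\|c\|_{p,q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the space of pairs $(f,\xi)$ with finite quasi-norm $\tn f+\E(\xi,\Pi f)$. Suppose that the $u$-th powers of the quasi-norms of $(f_i,\xi_i)$ are summable. Then $\sum_i|f_i|<\infty$ almost everywhere. Since $N_0\xi_i\le e_0^i+C|f_i|$, where $e^i$ is the error sequence, also $\sum_iN_0\xi_i<\infty$ almost everywhere. So $\sum_if_i$ and $\sum_i\xi_i$ converge, and by \eqref{eq:subadd} the series converges in $Z$. Thus $Z$ is complete, and so is $\F^\gamma_{p,q}$ by the same argument. The open mapping theorem for complete metrisable vector spaces applies to the surjection $(f,\xi)\mapsto f$.
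\end{proof}

The second lemma is a law of large numbers. It says that a superposition of many similar layers does not see the exponent $p$.

\begin{lemma}\label{lem:lln}
For every $L\ge1$ there is $N_L$ such that the following holds for $N\ge N_L$, with constants independent of $L$ and $N$. Let $c$ be a step sequence, and put $Y_j=\|(c_n)_{jL<n\le(j+1)L}\|_{\ell^q}$. Let $(j,P)$ range over all $0\le j<N$ and all $P\in\I_{jL}$ with $P\subset U$.
\begin{itemize}
\item[i)] If $\av_q(Y_j;P)\ge\kappa$ for all $(j,P)$, then $\|c\|_{p,q}\gtrsim\kappa N^{1/q}$.
\item[ii)] If $\av_q(Y_j;P)\le\kappa$ for all $(j,P)$, and $c$ vanishes outside $U$ and outside the generations $1,\dots,NL$, then $\|c\|_{p,q}\lesssim\kappa N^{1/q}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that all $c_I$ are finite. Let $K=2^{L\ds}$. Each $P$ consists of $K$ boxes of equal size on which $Y_j$ is constant. If $q=\infty$, then ii) is trivial, and in i) we have $\max_jY_j\ge\kappa$ outside a subset of $U$ of relative measure at most $(1-1/K)^N$.

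Let $q<\infty$. On each $P$ put $Z_j=Y_j^q/\av_q(Y_j;P)^q$, or $Z_j=1$ if the denominator vanishes. Then $0\le Z_j\le K$, and the functions $Z_j-1$ are martingale differences on $U$. By Chebyshev's inequality, $\bar Z=N^{-1}\sum_jZ_j$ lies in $[1/2,2]$ outside a set of relative measure at most $4K^2/N$. Moreover $\bar Z\le K$ everywhere. For large $N$ this gives i), and it gives ii) if $p<\infty$.

For ii) with $p=\infty$, consider a ball of radius $2^{-i}$. The mean of $Y_j^q$ over it is $\lesssim\kappa^q$ if $jL\ge i$. At most one other layer contains a generation $n\ge i$, and it satisfies $Y_j^q\le K\kappa^q$. It suffices to take $N\ge K$.
\end{proof}

\begin{proposition}\label{prop:nolinear}
If $u<1$ and $\gamma<\sigma_u$, the model above has no linear reconstruction operator.
\end{proposition}

\begin{proof}
Suppose that $\Recon$ is such an operator, and recall that $s<\sigma_u$.

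\emph{Case 1: $p\le q$.} We have $N_0\Recon f\le e_0+C|f|$, so \eqref{eq:local} shows that $f\mapsto\langle\Recon f,\phi\rangle$ is bounded for each test function $\phi$. Write $\chi=\sum_{I\in\I_m}\theta_I\chi$. There are $O(2^{m\ds})$ non-zero terms, and $\tn{J(\theta_I\chi)}\lesssim2^{ms}2^{-m\ds/p}$ by Lemma \ref{lem:lift}. Hence $|\langle\Recon J\chi,\phi\rangle|\lesssim_\phi2^{m(s-\sigma_p)}$ for all $m$, and so $\Recon J\chi=0$. But $\Pi_xJ\chi(x)=W$ for $x\in V$. By \eqref{eq:phi}, the error of the zero distribution satisfies $e_n\gtrsim2^{ns}$ on $V$, which is a contradiction.

\emph{Case 2: $q<p$.} Here $q=u<1$. Let $P\in\I_n$. By Lemma \ref{lem:lift}, $\tn{J\chi_P}\lesssim2^{ns}|P|^{1/p}$, and the germ of $J\chi_P$ equals $W$ on $V_P$. Hence, for every $l\ge0$, there is $x\in V_P$ with
\[
2^{(n+l)\gamma}N_{n+l}(\Recon J\chi_P-W)(x)\lesssim2^{ns},
\]
uniformly in $l$ and $P$. Let $P'\in\I_{n+l}$ be the box containing $x$. By \eqref{eq:phi}, there are fixed constants $C_1,C_2>0$ with
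\[
\langle\Recon J\chi_P,\varphi^{P'}\rangle\ge2^{-(n+l)\alpha}(C_1-C_22^{-ls}).
\]
We fix $l$ so that the bracket is positive, and we let constants depend on $l$ from now on.

Let $L>l\vee n_1$ be large. The function $\chi_P$ is the sum of $\theta_I\chi_P$ over the $2^{L\ds}$ boxes $I\subset P$ of generation $n+L$. So one of these pieces, which we call $b^P$, satisfies
\[
|\langle\Recon Jb^P,\varphi^{P'}\rangle|\gtrsim2^{-n\alpha}2^{-L\ds}.
\]
For large $L$, the set $P'\setminus\supp b^P$ fills at least half of $P'$, and $Jb^P$ vanishes on it. On this set, the error sequence of the modelled distribution $2^{-(n+L)s}Jb^P$ therefore satisfies
\begin{equation}\label{eq:single}
e_{n+l}\gtrsim2^{-L(s+\ds)}.
\end{equation}

Now take independent random signs $\epsilon_P$, and let
\[
v=\sum_{j<N}\ \sum_{P\in\I_{jL},\ P\subset U}\epsilon_P\,2^{-(j+1)Ls}\,b^P .
\]
The support of $b^P$ is covered by boundedly many boxes of generation $n_P+L$ inside $P$. Lemmas \ref{lem:lift} and \ref{lem:lln} ii) thus give $\tn{Jv}^q\lesssim N2^{-L\ds}$ for $N\ge N_L$.

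Let $e$ now be the error sequence of $Jv$. Since $\Recon$ is linear, $e_n(x)$ is a seminorm of $v$. If all signs but $\epsilon_P$ are fixed, one of the two values of $\epsilon_P$ therefore gives at least the error of the single term belonging to $P$. By \eqref{eq:single},
\[
\mathbf E\int_U\sum_ne_n^q\gtrsim N2^{-Lq(s+\ds)}.
\]
As $q<p$, the integral is $\lesssim\E(\Recon Jv,\Pi Jv)^q\lesssim N2^{-L\ds}$. Letting $L\to\infty$ gives $q(s+\ds)\ge\ds$, that is, $s\ge\sigma_q$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:p}
If $p<1$ and $\gamma=\sigma_p$, some $f\in\F^\gamma_{p,q}$ has no reconstruction.
\end{proposition}

\begin{proof}
Assume the contrary. Let $I\in\I_m$ contain the origin, and let $v=v_m=2^{m\ds/p}2^{-ms}\psi_I$, with all other $v_n$ equal to zero. Lemma \ref{lem:lift} applies with $\|c\|_{p,q}\lesssim1$. It shows that $vW$ is a reconstruction of $Jv$, since $v_{<n}=v$ for all but finitely many $n$. By Proposition \ref{prop:null} there is no other. So \eqref{eq:test} gives
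\[
\Big\|\max_{n\le m}2^{n\gamma}N_n(vW)\Big\|_{L^p}\lesssim1 .
\]

By \eqref{eq:mass}, we have $\langle vW,1\rangle=|U|$. For $n<m$ and $\|x\|_\s\le2^{-n-2}$, the box $I$ lies in $Q(x,2^{-n-1})$. Testing with a function which is constant on this ball gives $2^{n\gamma}N_n(vW)(x)\gtrsim2^{n\ds/p}$. We integrate the $p$-th power over the shells $2^{-n-3}<\|x\|_\s\le2^{-n-2}$, $n<m$, and obtain $m\lesssim1$. This is false for large $m$.
\end{proof}

At $\gamma=\sigma_q$ reconstructions need not be unique, so we need a lower bound which is valid for every $\xi$.

\begin{lemma}\label{lem:window}
Let $0<t\le\infty$, $\gamma=\sigma_t$, $P\in\I_m$ and $L\ge4n_1$. For $m+n_1\le n\le m+L$ one can define the steps $c_n$ on $P$ so that $\av_t(c_n;P)\lesssim1$ and the following holds. Extend $c$ arbitrarily to a step sequence, and put $v_n=2^{-ns}\sum_{I\in\I_n}c_I\psi_I$. Let $\xi$ be any distribution, and let $h$ be the step minorant of $(2^{n\gamma}N_n(\xi-v_{<n}W))_n$. Then $\av_t(h_n;P)\gtrsim L$ for at least $L/4$ of these values of $n$.
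\end{lemma}

\begin{proof}
If $t\le1$, let $c_n=2^{(n-m)\ds/t}\one_I$ on $P$, for one box $I\subset V_P$ of generation $n$. If $t>1$, so that $\gamma=0$, let $c_n=2^{n_1\ds}\one_{V_P}$ on $P$. In both cases $\av_t(c_n;P)\lesssim1$ and $\av_1(c_n;P)=2^{(n-m)\gamma}$. Put
\[
\beta_n=2^{m\gamma}|P|^{-1}\langle\xi-v_{<n}W,\chi_P\rangle .
\]
Since $\chi_P$ equals one on $V_P$ and vanishes outside $P$, \eqref{eq:mass} gives
\[
\beta_n-\beta_{n+1}=2^{(m-n)\gamma}\av_1(c_n;P)=1 .
\]
There are more than $3L/4$ values of $n$, and at most $L/2$ of them can have $|\beta_n|<L/8$. On the other hand, \eqref{eq:local} and the choice of $n_1$ give
\[
|\beta_n|\lesssim2^{(m-n)\gamma}\av_1(h_n;P)\le\av_t(h_n;P).
\]
The last step is Jensen's inequality if $t\ge1$. If $t<1$, it is the embedding $\ell^t\subset\ell^1$, applied to the $2^{(n-m)\ds}$ values of $h_n$ on $P$.
\end{proof}

\begin{proposition}\label{prop:q}
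If $\gamma=\sigma_q$, some $f\in\F^\gamma_{p,q}$ has no reconstruction.
\end{proposition}

\begin{proof}
Assume the contrary. Let $L\ge4n_1$ and $N\ge N_L$. For every $j<N$ and every $P\in\I_{jL}$ with $P\subset U$, define $c$ on $P$ as in Lemma \ref{lem:window} with $t=q$. Set all other coefficients to zero. Lemma \ref{lem:lln} ii) gives $\|c\|_{p,q}\lesssim L^{1/q}N^{1/q}$.

Let $\xi$ satisfy \eqref{eq:test}, and let $h$ be as in Lemma \ref{lem:window}, so that $\|h\|_{p,q}\lesssim\|c\|_{p,q}$. By that lemma, $h$ satisfies the hypothesis of Lemma \ref{lem:lln} i) with $\kappa\gtrsim L^{1+1/q}$. Hence $\|h\|_{p,q}\gtrsim L^{1+1/q}N^{1/q}$. We conclude that $L\lesssim1$, which is false for large $L$.
\end{proof}

\begin{proof}[Proof of ii) and the ``only if'' in iv) of Theorem \ref{thm:main}]
Let $\gamma\in\Sigma_{p,q}$. The cases $\gamma=\sigma_q$ and $\gamma=\sigma_p>\sigma_q$ are covered by Propositions \ref{prop:q} and \ref{prop:p}. In the remaining case $\sigma_p\le\gamma<\sigma_q$, we have $q<1$, so \eqref{eq:unique} holds. If every $f$ had a reconstruction, it would be unique and therefore linear in $f$. It would be bounded by Lemma \ref{lem:open}, contrary to Proposition \ref{prop:nolinear}. This proves ii).

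If the condition in iv) fails, then either $\gamma=\sigma_u\in\Sigma_{p,q}$, or $\gamma<\sigma_u$ and $u<1$. These cases are settled by ii) and by Proposition \ref{prop:nolinear}.
\end{proof}

\begin{remark}
The same model shows that the index $\infty$ in Proposition \ref{prop:target} is optimal, as was noted for Besov spaces in \cite[Rem.\ 3.2]{HL}. By \eqref{eq:phi}, every reconstruction $\xi$ of $J\chi$ satisfies $\liminf_n2^{n\alpha}N_n\xi>0$ almost everywhere on $V$. Hence $\xi\notin F^\alpha_{p,\bar q}$ for every $\bar q<\infty$.
\end{remark}

\section{The Besov scale}\label{sec:besov}

We finally exchange the order of the two quasi-norms. In this section, $\|g\|_{p,q}$ is replaced everywhere by $\big\|\,\|g_n\|_{L^p}\big\|_{\ell^q}$. We take $u=1\wedge p$, so that \eqref{eq:r} becomes $r>\sigma_p-\gamma$. The space obtained from Definition \ref{def:F} is denoted by $\mathcal B^\gamma_{p,q}$. For $p,q\ge1$ and $\gamma>0$ it is the space of Hairer and Labb\'e, by \cite[Sec.\ 8]{HR}.

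\begin{theorem}\label{thm:besov}
Let $0<p,q\le\infty$ and $\gamma\in\R$. If $\gamma\ne\sigma_p$, then for every regularity structure and every model, each $f\in\mathcal B^\gamma_{p,q}$ has a reconstruction with $\E(\xi,\Pi f)\lesssim\|\Pi\|[f]$. It is unique if $\gamma>\sigma_p$, and it is not unique if $\gamma<\sigma_p$. If $\gamma=\sigma_p$, there are a model and an element of $\mathcal B^\gamma_{p,q}$ which has no reconstruction.
\end{theorem}

\begin{proof}
The inequality \eqref{eq:subadd} remains true if its outer exponents $u$ are replaced by $u\wedge q$. Apply Lemmas \ref{lem:shift} and \ref{lem:thin}, with the exponents $(p,p)$, to sequences with a single non-zero term. This gives their estimates in $L^p$, one generation at a time, and hence in the present quasi-norm, with $\sigma_u=\sigma_p$ and any $t>p$ in Lemma \ref{lem:thin}. Cases 1 and 2 of Proposition \ref{prop:sum} use nothing else, and they now cover $\gamma>\sigma_p$ and $\gamma<\sigma_p$. The proofs of Lemmas \ref{lem:coh}, \ref{lem:lift} and \ref{lem:open}, and Steps 1 and 2 of the proof of Theorem \ref{thm:main}, carry over for the same reason. This proves existence.

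If $\|2^{n\gamma}N_n\xi\|_{p,q}<\infty$, then \eqref{eq:local} gives $|\langle\xi,\phi\rangle|\lesssim_{\xi,\phi}2^{n(\sigma_p-\gamma)}$ for all $n$. This proves uniqueness for $\gamma>\sigma_p$. For $\gamma<\sigma_p$, one may add a Dirac mass to a reconstruction if $p<1$, and a test function if $p\ge1$.

Let $\gamma=\sigma_p$, and suppose that every $f$ has a reconstruction in the model of Section \ref{sec:sharp}. Apply Lemma \ref{lem:window} with $t=p$ and $P=U$, and extend $c$ by zero. Then $\|c\|_{p,q}\lesssim L^{1/q}$, while the left hand side of \eqref{eq:test} is $\gtrsim L^{1+1/q}$ for every $\xi$. For large $L$ this contradicts Lemma \ref{lem:open}.
\end{proof}

\end{document}
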